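\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{K\"ahler manifolds with a pole and no holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

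\begin{abstract}
In this paper, we show that a K\"ahler manifold with a pole need not be Stein. In every dimension $n\geq 2$ we construct one on which all holomorphic functions are constant, although the metric is flat outside a sequence of geodesic annuli of arbitrarily small total width. We also characterize the complex manifolds which carry a K\"ahler metric with a pole. As a consequence, a Stein manifold of dimension at least three carries such a metric if and only if it is contractible.
\end{abstract}

\maketitle
{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

A point $o$ of a Riemannian manifold $X$ is called a \emph{pole} if $\exp_o:T_oX\to X$ is a diffeomorphism. A manifold with a pole is complete, and the distance $r$ from $o$ is smooth on $X\setminus\{o\}$. The sectional curvatures of the planes containing $\nabla r$ are called the \emph{radial curvatures}.

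A classical theorem of H.~Wu \cite{Wu67} says that a complete simply connected K\"ahler manifold of nonpositive sectional curvature is Stein. The function theory of Greene and Wu \cite{GW79} is set on manifolds with a pole. Their Hessian comparison theorem shows that a K\"ahler manifold with a pole and nonpositive radial curvature is Stein, since $r^2$ is strictly plurisubharmonic. If instead the curvature is small and decays faster than quadratically, the manifold is biholomorphic to $\C^n$ by Mok, Siu and Yau \cite{MSY81} (see also \cite{SY77}). Each of these results combines the pole with a curvature bound. This leaves open what the pole itself implies.\\

\noindent\textbf{Problem.} Is every K\"ahler manifold with a pole Stein? Does it at least carry a nonconstant holomorphic function?\\

\noindent The question is implicit in \cite{GW79}. We know neither a formal statement of it in print nor an earlier answer. In dimension one the answer is yes. In higher dimensions the simplest obstruction is absent, because a contractible K\"ahler manifold contains no compact analytic set of positive dimension. For a recent counterexample to a different extension of Wu's theorem, in which the sectional curvature is replaced by the bisectional curvature, we refer to \cite{Pre26}.

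Our first main result answers both parts of the problem in the negative.

\begin{theorem}\label{main1}
Let $n\geq 2$ and $\delta>0$. There exists a K\"ahler manifold $X$ of complex dimension $n$ with a pole such that
\begin{enumerate}
\item every holomorphic function and every continuous plurisubharmonic function on $X$ is constant;
\item the metric is flat outside a sequence of geodesic annuli
$$\{R_k\leq r\leq R_k+\delta_k\},\qquad R_{k+1}\geq R_k+1,\qquad \sum_k\delta_k<\delta.$$
\end{enumerate}
In particular, $X$ is not Stein.
\end{theorem}

\begin{remark}
By (2), the sign condition on the radial curvature in the theorem of Greene and Wu cannot be dropped even on a set of radii of arbitrarily small measure.
\end{remark}

To describe all K\"ahler manifolds with a pole, we need one notion. By a \emph{ball} in a complex $n$-fold we mean the image of a smooth embedding of the closed unit ball of $\R^{2n}$.

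\begin{definition}\label{wide}
Let $(X,\omega)$ be a K\"ahler manifold. A pair of balls $B'\subset\Int B$ is called \emph{wide} if there is a smooth function $t:B\setminus\Int B'\to[0,1]$ such that
$$t^{-1}(0)=\p B',\qquad t^{-1}(1)=\p B,\qquad 0<|dt|_\omega\leq1.$$
\end{definition}

\noindent No condition is imposed on the Levi forms of the level sets of $t$. Our second main result is the following.

\begin{theorem}\label{main2}
Let $X$ be a connected complex manifold. The following conditions are equivalent.
\begin{enumerate}
\item $X$ has a K\"ahler metric with a pole.
\item $X$ has a K\"ahler metric $\omega$ and a smooth proper function $\rho:X\to[0,\infty)$ such that $|d\rho|_\omega$ is bounded and $\rho$ has exactly one critical point, which is nondegenerate.
\item $X$ has a K\"ahler metric $\omega$ for which every compact set lies in the interior of the smaller ball of a wide pair.
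\end{enumerate}
Moreover, let $\omega$ be as in $(2)$ or $(3)$, let $o\in X$, and let $\kappa$ be a positive continuous function on $X$. Then there is $\phi\in C^\infty(X,\R)$ with $|\phi|<\kappa$ such that $\omega+\ddb\phi$ is a K\"ahler metric with pole $o$.
\end{theorem}

\noindent For Stein manifolds only the topology remains.

\begin{corollary}\label{stein}
A Stein manifold of dimension $n$ has a K\"ahler metric with a pole if and only if it is diffeomorphic to $\R^{2n}$. When $n\geq3$, this holds if and only if it is contractible.
\end{corollary}

Both theorems rest on a perturbation result (Theorem \ref{perturb}). The speed of a wave front depends only on the metric along one complex line, the one spanned by its normal. A rapidly oscillating potential changes the metric, to leading order, by a conformal factor of mean one on this line. The square root of that factor has mean less than one, and we can prescribe this mean at each point. In this way geodesic spheres can be steered along a given family of hypersurfaces, whatever their Levi forms are. The use of oscillations is in the spirit of Nash and Gromov \cite{Nas54,Gro86}, and the corrector in the proof is the usual one from the homogenization of Hamilton--Jacobi equations \cite{Eva92}.

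The complex manifold underlying Theorem \ref{main1} is an increasing union of holomorphic balls. The first non-Stein example of this kind is due to Forn{\ae}ss \cite{For76}. We use the method of Wold \cite{Wol08,Wol10}, together with the idea of Boc Thaler and Forstneri\v c \cite{BF16} of absorbing a dense sequence into the hull of a fixed compact set. To carry a K\"ahler form through their construction, we use an argument from the theory of rational convexity of Duval and Sibony \cite{DS95}.

Section \ref{sec2} contains the perturbation result. Theorem \ref{main2} and Corollary \ref{stein} are proved in Section \ref{sec3}. In Section \ref{sec4}, we prove Theorem \ref{main1} and state two problems that our method leaves open.

\section{Perturbations of K\"ahler metrics along one complex direction}\label{sec2}

Let $(X,\omega)$ be a K\"ahler manifold with Riemannian metric $g=\omega(\cdot,J\cdot)$. Norms of real covectors are taken with respect to $g$. Thus the Euclidean metric of $\C^n$ corresponds to $\omega_0=\frac12\ddb|z|^2$. We write $\omega_\phi=\omega+\ddb\phi$.

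\begin{definition}
Let $N\subset X$ be a compact domain with smooth boundary. A \emph{height function} on $N$ is a smooth surjective function $\sigma:N\to[0,\ell]$ without critical points such that $\p N=\sigma^{-1}(\{0,\ell\})$.
\end{definition}

We first fix the profile of the oscillations. Let $\langle\cdot\rangle$ denote the mean over $s\in\R/2\pi\mathbb Z$. For $a\geq0$, put
\begin{equation}\label{profile}
m(a,s)=\frac{e^{2a\cos s}}{\langle e^{2a\cos s}\rangle},\qquad T(a)=\big\langle\sqrt{m(a,s)}\big\rangle .
\end{equation}
Since $\langle m\rangle=1$, there is a unique function $\Gamma(a,s)$, periodic in $s$, with
\begin{equation}\label{Gamma}
\p_s^2\Gamma=m-1,\qquad\langle\Gamma\rangle=0 .
\end{equation}
It is smooth in $(a,s)$, and $\Gamma(0,s)=0$.

\begin{lemma}\label{T}
We have $T(0)=1$, and $T$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,1)$.
\end{lemma}

\begin{proof}
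The function $\lambda(a)=\log\langle e^{a\cos s}\rangle$ has $\lambda''>0$, and $\log T(a)=\lambda(a)-\frac12\lambda(2a)$. Hence $T(0)=1$ and $(\log T)'(a)=\lambda'(a)-\lambda'(2a)<0$ for $a>0$. As $a\to\infty$, $m(a,\cdot)$ tends to zero uniformly outside any open arc $E$ containing $s=0$. By the Cauchy--Schwarz inequality, $\limsup T(a)\leq(|E|/2\pi)^{1/2}$. Therefore $T(a)\to0$.
\end{proof}

\begin{proposition}\label{osc}
Let $\rho:N\to[0,L]$ be a height function. Suppose that
\begin{equation}\label{balance}
|d\rho|_\omega=T(a)
\end{equation}
for a smooth function $a:N\to[0,\infty)$ which vanishes near $\p N$. Then for every $\delta>0$ there are smooth functions $\phi$ and $r$ on $N$ such that
\begin{enumerate}
\item $\operatorname{supp}\phi\subset\operatorname{supp}a$, $|\phi|<\delta$, and $\omega_\phi$ is K\"ahler;
\item $r=\rho$ near $\rho^{-1}(0)$, and $r>0$ on $N\setminus\rho^{-1}(0)$;
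\item $|dr|_{\omega_\phi}=1$ and $|r-\rho|<\delta$ on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. The metric.} The form
$$\nu=2|d\rho|_\omega^{-2}\,\sq\,\p\rho\wedge\bp\rho$$
agrees with $\omega$ on the complex line spanned by $\nabla\rho$ and $J\nabla\rho$, and its kernel is the orthogonal complement of this line. For small $\eps>0$ we set
$$G(x,s)=2|d\rho|_\omega^{-2}(x)\,\Gamma(a(x),s),\qquad \phi(x)=\eps^2G\big(x,\rho(x)/\eps\big).$$
By the chain rule and (\ref{Gamma}), $\omega_\phi(x)=\Omega(x,\rho(x)/\eps,\eps)$, where
\begin{align*}
\Omega(x,s,\eps)={}&\omega+(m(a,s)-1)\nu\\
&+\eps\sq\left(G_s\,\p\bp\rho+\p G_s\wedge\bp\rho+\p\rho\wedge\bp G_s\right)+\eps^2\ddb G.
\end{align*}
Here $\p$ and $\bp$ act on $x$ only. The form $\Omega$ is smooth in all its variables and periodic in $s$. Moreover, $\Omega(x,s,0)$ is obtained from $\omega$ by multiplying by $m>0$ on the normal complex line. By compactness, $\Omega$ is positive for all small $\eps$. This gives (1).

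\emph{Step 2. The eikonal equation.} Let $\Sigma=\rho^{-1}(0)$. The flow of $\nabla\rho/|\nabla\rho|^2$ identifies $N$ with $\Sigma\times[0,L]$. We write $x=(y,t)$, so that $\rho=t$, and we write covectors as $\tau\,dt+p$ with $p\in T_y^*\Sigma$.

The vector $\p_t$ is orthogonal to the level sets of $\rho$ also for $\Omega(x,s,0)$. Hence
$$|\tau\,dt+p|^2_{\Omega(x,s,0)}=\frac{|d\rho|_\omega^2}{m(a,s)}\,\tau^2+|p|_h^2,$$
where $h=h(t,s)$ is the metric induced by $\Omega(\cdot,s,0)$ on $\Sigma\times\{t\}$. By the implicit function theorem and compactness, there are a compact neighborhood $\mathcal U$ of the zero section of $T^*\Sigma$ and $\eps_0>0$ with the following property. For $(y,p)$ near $\mathcal U$ and $|\eps|\leq\eps_0$, the equation $|\tau\,dt+p|_{\Omega(x,s,\eps)}=1$ has a smooth positive solution $\tau=H(y,p,t,s,\eps)$, periodic in $s$, with
\begin{equation}\label{H0}
H(y,p,t,s,0)=\frac{\sqrt{m(a,s)}}{|d\rho|_\omega}\sqrt{1-|p|_h^2}.
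\end{equation}
To obtain $|dr|_{\omega_\phi}=1$, it suffices to solve
\begin{equation}\label{HJ}
\p_tr=H(y,d_yr,t,t/\eps,\eps),\qquad r|_{t=0}=0.
\end{equation}

By (\ref{profile}), (\ref{balance}) and (\ref{H0}), we have $\langle H(y,0,t,s,0)\rangle=1$ at every point $(y,t)$. Therefore
$$w(y,t,s)=\int_0^s\big(H(y,0,t,s',0)-1\big)\,ds'$$
is periodic in $s$. It vanishes wherever $a=0$. With the substitution
\begin{equation}\label{ansatz}
r=t+\eps\,w(y,t,t/\eps)+v(y,t),
\end{equation}
problem (\ref{HJ}) becomes
\begin{equation}\label{HJ2}
\p_tv=K(y,d_yv,t,t/\eps,\eps),\qquad v|_{t=0}=0,
\end{equation}
where
$$K(y,p,t,s,\eps)=H(y,p+\eps\,d_yw,t,s,\eps)-H(y,0,t,s,0)-\eps\,w_t(y,t,s).$$
After decreasing $\eps_0$, the function $K$ is smooth for $(y,p)\in\mathcal U$ and $|\eps|\leq\eps_0$. It is periodic in $s$, and (\ref{H0}) gives
\begin{equation}\label{quad}
K(y,p,t,s,0)=O(|p|^2).
\end{equation}

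\emph{Step 3. The characteristics do not cross.} Let
$$Z(t,s,\eps)=-K_p\cdot\p_y+K_y\cdot\p_p$$
be the characteristic vector field of $K$ on $\mathcal U$. We compare the two time-dependent vector fields
$$Z(t,t/\eps,\eps)\qquad\text{and}\qquad Z(t,t/\eps,0).$$
Since $s$ ranges over a circle, both are bounded in $C^2(\mathcal U)$, and their difference is $O(\eps)$ in $C^1(\mathcal U)$, uniformly in $t$. By (\ref{quad}), the flow of the second field fixes every point of the zero section.

Now apply Gronwall's inequality to the two flows and to their linearizations. No derivative in $t$ enters these estimates, so the constants are independent of $\eps$. It follows that, for small $\eps$, the trajectories of the first field which start on the zero section stay in $\mathcal U$ for $0\leq t\leq L$. The resulting maps $\Sigma\to T^*\Sigma$ are $O(\eps)$-close to the zero section in $C^1$, uniformly in $t$. Their projections to $\Sigma$ are $C^1$-close to the identity of a closed manifold, and so they are diffeomorphisms.

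The method of characteristics therefore gives a smooth solution $v$ of (\ref{HJ2}) on all of $\Sigma\times[0,L]$, with $d_yv=O(\eps)$. By (\ref{HJ2}) and (\ref{quad}), $\p_tv=O(\eps)$, and hence $v=O(\eps)$. The function $r$ in (\ref{ansatz}) then satisfies (3) for small $\eps$.

Near $t=0$ we have $a=0$. There $w=0$ and $K$ does not depend on $\eps$, so $v=0$ and $r=\rho$. Finally, $\p_tr=H>0$. This proves (2).
\end{proof}

\noindent We shall use Proposition \ref{osc} in the following form.

\begin{theorem}\label{perturb}
Let $\sigma:N\to[0,\ell]$ be a height function, and let $I\subset I'\Subset(0,\ell)$, with $I$ a closed interval and $I'$ an open interval. Suppose that $|d\sigma|_\omega=1$ outside $\sigma^{-1}(I)$. Let $f$ be a smooth positive function on $[0,\ell]$ with
$$f(\sigma)\,|d\sigma|_\omega<1\qquad\text{on }N.$$
Then there is a smooth function $F$ on $[0,\ell]$ with
\begin{equation}\label{F}
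F(0)=0,\quad F'=f\text{ on }I,\quad f\leq F'\leq1\text{ off }I,\quad F'=1\text{ off }I',
\end{equation}
which has the following property. For every $\delta>0$ there are $\phi\in C_c^\infty(\sigma^{-1}(I'),\R)$ and $r\in C^\infty(N,\R)$ such that
\begin{enumerate}
\item $|\phi|<\delta$ and $\omega_\phi$ is K\"ahler;
\item $r=\sigma$ near $\sigma^{-1}(0)$, and $r>0$ on $N\setminus\sigma^{-1}(0)$;
\item $|dr|_{\omega_\phi}=1$ and $|r-F(\sigma)|<\delta$ on $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\zeta\in C_c^\infty(I',[0,1])$ equal to $1$ near $I$. By Lemma \ref{T},
$$a=\zeta(\sigma)\,T^{-1}\big(f(\sigma)|d\sigma|_\omega\big)$$
is smooth and nonnegative. Off $I$ we have $f<1$. Define $F$ by $F(0)=0$, $F'=f$ near $I$, and $F'=T(\zeta\,T^{-1}(f))$ off $I$. The two formulas agree where both apply, and (\ref{F}) holds because $T$ is decreasing. The height function $\rho=F(\sigma)$ satisfies $|d\rho|_\omega=T(a)$, so Proposition \ref{osc} applies.
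\end{proof}

\section{Existence of K\"ahler metrics with a pole}\label{sec3}

In this section, we prove Theorem \ref{main2} and Corollary \ref{stein}. Fix a point $o\in X$.

\begin{definition}
A ball $D\subset X$ is called \emph{polar of radius $R$} for $\omega$ if $\exp_o$ is defined on the closed ball of radius $R$ in $T_oX$ and maps it diffeomorphically onto $D$.
\end{definition}

\begin{lemma}\label{enlarge}
In the situation of Theorem \ref{perturb}, let $D$ be a polar ball of radius $R$ for $\omega$ with $N\cap D=\p D=\sigma^{-1}(0)$. Assume that $3\delta<\ell-\sup I'$. Then
$$D^+=D\cup\{x\in N: r(x)\leq F(\ell)-2\delta\}$$
is a polar ball of radius $R+F(\ell)-2\delta$ for $\omega_\phi$, and $|\exp_o^{-1}|=R+r$ on $D^+\cap N$. The interior of $D^+$ contains $\sigma^{-1}([0,\sup I'])$, and in particular the support of $\phi$.
\end{lemma}

\begin{proof}
On $\sigma^{-1}(\ell)$ we have $r>F(\ell)-\delta$. Hence $r$ is a height function on $D^+\cap N$ with $r^{-1}(0)=\p D$. Its gradient flow for $\omega_\phi$ gives a diffeomorphism
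$$\p D\times[0,F(\ell)-2\delta]\to D^+\cap N.$$
Since $|dr|_{\omega_\phi}=1$, the flow lines are unit speed geodesics which leave $\p D$ orthogonally. The two metrics agree near $D$. So, by the Gauss lemma, these flow lines continue the radial geodesics of $D$. This proves the first assertion. If $\sigma\leq\sup I'$, then (\ref{F}) gives
$$r<F(\ell)-(\ell-\sup I')+\delta<F(\ell)-2\delta,$$
which proves the second.
\end{proof}

\begin{lemma}\label{glue}
Let $B_0\subset\Int B_1$ be balls in $X$. For $i=0,1$, let $f_i$ be a smooth function near $\p B_i$ which vanishes on $\p B_i$ and has positive outward derivative there. Then $B_1\setminus\Int B_0$ has a height function which equals $f_0$ near $\p B_0$, and $f_1$ plus a constant near $\p B_1$.
\end{lemma}

\begin{proof}
By the disc theorem of Palais and Cerf (\cite{Pal60}), $B_1\setminus\Int B_0$ is diffeomorphic to $S^{2n-1}\times[0,1]$. Let $u$ be the second coordinate, with $u=0$ on $\p B_0$. Choose a small $\eta>0$ such that $f_i$ is defined and $\p_uf_i>0$ for $|u-i|\leq2\eta$. Let $\chi_i(u)$ equal $1$ for $|u-i|\leq\eta$ and be supported in $\{|u-i|<2\eta\}$. Let $\chi(u)$ be nondecreasing, equal to $0$ near $0$ and to $1$ near $1$, with $\chi'>0$ on $[\eta,1-\eta]$. For a large constant $C$, the function $\chi_0f_0+\chi_1f_1+C\chi$ has positive $u$-derivative everywhere, and it is the required height function.
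\end{proof}

\noindent\emph{The proof of Theorem \ref{main2}.}
For $(1)\Longrightarrow(2)$, take $\rho=\sqrt{1+r^2}$, where $r$ is the distance from the pole. For $(2)\Longrightarrow(3)$, rescale $\rho$ so that $|d\rho|_\omega\leq1$. By Morse theory, $\{\rho\leq c\}$ is a ball for every $c>\min\rho$. The pairs $\{\rho\leq c\}\subset\{\rho\leq c+1\}$ are then wide for the same metric $\omega$.

Now assume (3), and fix $o$ and $\kappa$. Let $K_1\subset K_2\subset\cdots$ be an exhaustion of $X$ by compact sets. We construct balls $D_k$ and K\"ahler metrics $\omega^{(k)}$ such that $D_k$ is polar of radius $R_k$ for $\omega^{(k)}$, and $\omega^{(k)}=\omega$ outside a compact subset of $\Int D_k$. We start with $\omega^{(1)}=\omega$ and a small geodesic ball $D_1$ centered at $o$.

Given $D_k$, choose a wide pair $B'\subset B$ with $D_k\cup K_k\subset\Int B'$. Let $t$ be as in Definition \ref{wide}, extended smoothly across $\p B'$ and $\p B$. Choose a ball $B''$ with $B\subset\Int B''$, and put $N=B''\setminus\Int D_k$. Note that $\omega^{(k)}=\omega$ near $N$.

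Apply Lemma \ref{glue} to $D_k\subset B'$ and to $B\subset B''$. Near $\p D_k$ and $\p B''$ use the signed distance functions, and near $\p B'$ and $\p B$ use $t$ and $t-1$. This yields a height function $\sigma:N\to[0,\ell]$ and a number $b>0$ such that
$$|d\sigma|_\omega=1\ \text{ near }\p N,\qquad \sigma=b+t\ \text{ on }\sigma^{-1}([b,b+1])=B\setminus\Int B'.$$
Take $I=[\eta,\ell-\eta]$ and $I'=(\eta/2,\ell-\eta/2)$, with $\eta$ so small that $[b,b+1]\subset I$ and $|d\sigma|_\omega=1$ outside $\sigma^{-1}(I)$. Choose a smooth function $0<f\leq\frac34$ which equals $\frac34$ on $[b+\frac18,b+\frac78]$ and equals a sufficiently small constant outside $[b,b+1]$. Since $|dt|_\omega\leq1$, we have $f(\sigma)|d\sigma|_\omega<1$ on $N$.

We may therefore apply Theorem \ref{perturb} to $\omega^{(k)}$, and (\ref{F}) gives
$$F(\ell)\geq\int_0^\ell f>\frac12.$$
Choose $\delta<\min\{\frac18,\frac\eta6,\min_N\kappa\}$, and let $\phi_k$ be the resulting potential. By Lemma \ref{enlarge}, the metric $\omega^{(k+1)}=\omega^{(k)}+\ddb\phi_k$ has a polar ball $D_{k+1}$ with
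$$K_k\subset D_{k+1},\qquad R_{k+1}>R_k+\tfrac14,\qquad\operatorname{supp}\phi_k\subset\Int D_{k+1}\setminus D_k.$$
This completes the induction.

The supports of the $\phi_k$ are disjoint and locally finite. So $\phi=\sum\phi_k$ is smooth, $|\phi|<\kappa$, and $\omega_\phi=\omega^{(k)}$ near $D_k$. For every $k$, the exponential map of $\omega_\phi$ at $o$ sends the closed ball of radius $R_k$ diffeomorphically onto $D_k$. Since $R_k\to\infty$ and the $D_k$ exhaust $X$, the point $o$ is a pole. \qed

\medskip

\noindent\emph{The proof of Corollary \ref{stein}.}
A manifold with a pole is diffeomorphic to $\R^{2n}$. Conversely, let $X$ be Stein, let $x:X\to\R^{2n}$ be a diffeomorphism, and put $\rho=|x|^2$. Let $\psi$ be a strictly plurisubharmonic exhaustion function, and choose a convex function $\chi$ with
$$\chi'(\psi)\geq1+|d\rho|^2_{\ddb\psi}.$$
Then $\omega=\ddb\chi(\psi)\geq\chi'(\psi)\ddb\psi$, and so $|d\rho|_\omega\leq1$. Hence condition (2) of Theorem \ref{main2} holds.

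It remains to recall why a contractible Stein manifold $X$ of dimension $n\geq3$ is diffeomorphic to $\R^{2n}$. We may take $\psi$ to be a Morse function. Its critical points have index at most $n$ (\cite{AF59}). For a regular value $c$, the manifold $X$ is thus obtained from $\{\psi\geq c\}$ by attaching handles of index at least $n\geq3$. So $\{\psi\geq c\}$ is connected and simply connected, and $X$ is simply connected at infinity. By Stallings \cite{Sta62}, a contractible open manifold of real dimension at least five with this property is diffeomorphic to Euclidean space. \qed

\section{K\"ahler manifolds with a pole and no holomorphic functions}\label{sec4}

In this section, we prove Theorem \ref{main1}. Let $n\geq2$ and
$$W=\C^*\times\C^{n-1}\subset\C^n.$$
The polynomial hull of a compact set $Y\subset\C^n$ is denoted by $\widehat Y$. We need the following result of Wold (\cite[Sections 2 and 3]{Wol08}, see also \cite{Wol10}), which builds on an example of Stolzenberg.

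\begin{theorem}[Wold]\label{wold}
There is a compact set $Y_0\subset\C^*\times\C$ such that
\begin{enumerate}
\item $\widehat{Y_0}$ contains the origin of $\C^2$;
\item every nonempty open subset of $\C^*\times\C$ contains the image of $Y_0$ under some holomorphic automorphism of $\C^*\times\C$.
\end{enumerate}
\end{theorem}

\noindent The set $Y=Y_0\times\{0\}$ has the same two properties in $W$. The next lemma is a variant of the basic step in \cite{BF16}. We include a proof, because it is essential for us that the map is an automorphism of $W$.

\begin{lemma}\label{hull}
Let $U\subset W$ be a nonempty open set and let $q\in W$. There are an automorphism $\Psi$ of $W$ and a compact set $\Delta\subset U$ such that $\Psi(q)\in\widehat{\Psi(\Delta)}$.
\end{lemma}

\begin{proof}
Let $c=\min_Y|z_1|>0$. There is a point $b\in\widehat Y$ with $0<|b_1|<c$. Otherwise, the function equal to $1$ on $\{|z_1|<c/2\}$ and to $0$ on $\{|z_1|>c/2\}$ would be holomorphic near $\widehat Y$. The Oka--Weil theorem would then contradict $0\in\widehat Y$.

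Choose a closed polydisc $\Delta=\Delta_1\times\cdots\times\Delta_n\subset U$ with $q\notin\Delta$, and an automorphism $\psi$ of $W$ with $\psi(Y)\subset\Int\Delta$. The automorphisms
$$S_l(z)=\big(z_1,\ z_2+l(b_1/z_1)^l,\ z_3,\dots,z_n\big)$$
of $W$ tend to the identity uniformly on $Y$ as $l\to\infty$, while $S_l(b)$ leaves every compact set. For large $l$ we therefore have
$$\psi S_l(Y)\subset\Int\Delta,\qquad \psi S_l(b)\notin\Delta.$$

For $x,x'\in W$, write $x\to x'$ if for every compact $E\subset\Int\Delta$ there is an automorphism $\theta$ of $W$ with $\theta(E)\subset\Int\Delta$ and $\theta(x)=x'$. This relation is transitive. We claim that $x\to x'$ for all $x,x'\in W\setminus\Delta$.

Suppose first that $x_j=x_j'\notin\Delta_j$ for some $j$. Choose a polynomial $h$ in one variable with $h(x_j)=1$ which is very small on $\Delta_j$. Let $\theta$ fix $z_j$ and act by
$$z_i\mapsto z_i+(x_i'-x_i)h(z_j)\quad(i\neq1,j),\qquad z_1\mapsto z_1e^{\mu h(z_j)}\quad(\text{if }j\neq1),$$
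where $e^\mu=x_1'/x_1$. This shows that $x\to x'$.

In general, we have $x_j\notin\Delta_j$ and $x'_i\notin\Delta_i$ for some $i$ and $j$. Take $e\in W$ with $e_k\notin\Delta_k$ for all $k$. Let $e'$ be obtained from $e$ by replacing $e_j$ with $x_j$, and $e''$ by replacing $e_i$ with $x'_i$. Since $n\geq2$, the first case gives $x\to e'\to e\to e''\to x'$. The claim follows.

By the claim, there is an automorphism $\theta$ of $W$ with $\theta\psi S_l(Y)\subset\Delta$ and $\theta\psi S_l(b)=q$. For $\Psi=(\theta\psi S_l)^{-1}$ we get $Y\subset\Psi(\Delta)$ and $\Psi(q)=b\in\widehat Y$.
\end{proof}

We denote by $\widetilde\max$ a regularized maximum (\cite[Chapter I, Lemma 5.18]{Dem}). It preserves smoothness, plurisubharmonicity and strict plurisubharmonicity. It equals the usual maximum where its two arguments differ by more than a prescribed small number.

\begin{lemma}\label{extend}
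Let $\omega$ be a K\"ahler form on $\C^n$, let $E\subset W$ be a closed Euclidean ball, and let $\Psi$ be an automorphism of $W$. Then there are a K\"ahler form $\omega'$ on $\C^n$ and numbers $\varrho>0$ and $A\geq4$ such that
\begin{enumerate}
\item $\Psi(E)\subset\{|z|<\varrho\}$ and $\Psi^*\omega'=\omega$ on $E$;
\item $\omega'=A\omega_0$ on $\{|z|\geq\varrho+\frac34\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=\Psi(E)$. As in \cite{DS95}, we first construct a smooth closed semipositive $(1,1)$-form $\beta$ on $\C^n$ which vanishes on $Q$ and is positive elsewhere.

Let $x\in\C^n\setminus Q$. There are a polynomial $P$ and an integer $l\geq1$ such that
\begin{equation}\label{sep}
|P|<|z_1|^l\ \text{ on }Q,\qquad |P(x)|>|x_1|^l.
\end{equation}
Indeed, if $x_1=0$, take $l=1$ and a small nonzero constant $P$. Suppose that $x\in W$. Since $E$ is convex, some holomorphic function on $W$ has modulus less than $1$ on $Q$ and greater than $1$ at $x$. A partial sum $P/z_1^l$ of its Laurent series gives (\ref{sep}).

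For small $\eps>0$ and a small regularization parameter, consider
$$u_x=\widetilde\max\Big(\log\big(|P|^2+\eps(1+|z|^2)\big),\ \log|z_1|^{2l}\Big).$$
The first entry is smooth and strictly plurisubharmonic on $\C^n$. The function $u_x$ equals the first entry near $x$ and near $\{z_1=0\}$. Near $Q$ it equals the second entry, which is pluriharmonic there. Hence $\ddb u_x$ is smooth and semipositive on $\C^n$, vanishes near $Q$, and is positive near $x$. A sum of countably many such forms, with rapidly decreasing positive coefficients, gives $\beta$.

Write $\omega=\ddb v$ on $\C^n$, and choose $\chi\in C_c^\infty(W)$ equal to $1$ near $Q$. For a large constant $C$, the form
$$\ddb\big(\chi\cdot(v\circ\Psi^{-1})\big)+C\beta$$
is K\"ahler on $\C^n$, and its pullback by $\Psi$ equals $\omega$ on $E$. Let $v'$ be a global potential of this form, and choose $\varrho$ with $Q\subset\{|z|<\varrho\}$. For large $A$, the function
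$$\widetilde\max\Big(v',\ \tfrac A2\big(|z|^2-(\varrho+\tfrac12)^2\big)\Big)$$
equals $v'$ for $|z|\leq\varrho$, and equals its second entry for $\varrho+\frac34\leq|z|\leq\varrho+1$. Continue it by the second entry for $|z|\geq\varrho+1$. The result is a potential of the required form $\omega'$.
\end{proof}

\noindent\emph{The proof of Theorem \ref{main1}.}
\emph{Step 1. The K\"ahler manifold.} We construct open Euclidean balls $X_k\subset\C^n$, K\"ahler forms $\omega_k$ on $\C^n$, and holomorphic embeddings $\Phi_k:X_k\to X_{k+1}$ with $\Phi_k^*\omega_{k+1}=\omega_k$.

Let $X_1$ be the unit ball, $\omega_1=\omega_0$, and $D_1=\{|z|\leq\frac12\}$. As soon as $X_i$ is defined, we choose a dense sequence $(q_{ij})_{j\geq1}$ in it. Fix in advance an enumeration $k\mapsto(i(k),j(k))$ of all pairs of positive integers such that $i(k)\leq k$.

Suppose that $X_k$ and $\omega_k$ are defined. Let $U$ and $q$ be the images in $X_k$ of $\Int D_1$ and of $q_{i(k)j(k)}$. Translate the coordinates so that $\overline{X_k}\subset W$. Take $\Psi$ from Lemma \ref{hull}. Then take $\omega_{k+1}$, $\varrho_k$ and $A_k$ from Lemma \ref{extend}, applied to $\omega_k$ and $E=\overline{X_k}$. We set
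$$X_{k+1}=\{|z|<\varrho_k+3\},\qquad\Phi_k=\Psi|_{X_k}.$$
Let $X$ be the direct limit. It is a connected complex manifold, and we regard the $X_k$ as an increasing sequence of open subsets of $X$. The forms $\omega_k$ define a K\"ahler form $\omega$ on $X$.

\emph{Step 2. The functions.} Let $u$ be a continuous plurisubharmonic function on $X$. In the coordinates of $X_{k+1}$, the point $q_{i(k)j(k)}$ lies in the polynomial hull of $D_1$, and $D_1\subset\{|z|<\varrho_k\}$. The restriction of $u$ to $\{|z|\leq\varrho_k\}$ extends to a continuous plurisubharmonic function on $\C^n$. To see this, take the maximum of $u$ and a large multiple of $|z|^2-(\varrho_k+1)^2$ for $|z|\leq\varrho_k+2$, and continue by the latter function. Polynomial and plurisubharmonic hulls in $\C^n$ coincide (\cite[Theorem 4.3.4]{Hor90}), and so
$$u(q_{i(k)j(k)})\leq\max_{D_1}u.$$
These points are dense in $X$. Hence $u$ attains its supremum, and it is constant by the maximum principle. The same then holds for the real and imaginary parts of a holomorphic function. This proves (1).

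\emph{Step 3. The pole.} Let $o$ be the center of $D_1$, and choose numbers $0<\delta_k<1$ with $\sum\delta_k<\delta$. The ball $D_1$ is flat, and it is polar of radius $R_1=\frac12$ for $\omega^{(1)}=\omega$. Suppose that $D_k\subset X_k$ is polar of radius $R_k$ for a K\"ahler metric $\omega^{(k)}$ which equals $\omega$ outside a compact subset of $\Int D_k$.

In the coordinates of $X_{k+1}$, put
$$B'=\{|z|\leq\varrho_k+1\},\qquad B=\{|z|\leq\varrho_k+2\},\qquad N=B\setminus\Int D_k.$$
Then $X_k\subset\Int B'$, and $\omega=A_k\omega_0$ near $B\setminus\Int B'$. By Lemma \ref{glue}, there is a height function $\sigma:N\to[0,\ell]$ which is the distance from $D_k$ near $\p D_k$, and which satisfies
$$\sigma=b+\sqrt{A_k}\,(|z|-\varrho_k-1)\qquad\text{near }B\setminus\Int B'$$
for some $b>0$. In particular, $\ell-b=\sqrt{A_k}\geq2$.

For small $\eta>0$ we have $|d\sigma|_\omega=1$ outside $\sigma^{-1}([\eta,b-\eta])$. Apply Theorem \ref{perturb} to $\omega^{(k)}$, with $I=[\eta,b-\eta]$, $I'=(\eta/2,b-\eta/2)$ and a small constant $f$. If $\eta$ and $f$ are small enough, (\ref{F}) gives
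$$F(b)\leq2\eta+fb<\delta_k/2,\qquad F(\ell)\geq\ell-b\geq2.$$
Take the error in Theorem \ref{perturb} to be $\delta_k/2$, and let $\phi_k$ be the resulting potential. By Lemma \ref{enlarge}, the metric $\omega^{(k+1)}=\omega^{(k)}+\ddb\phi_k$ has a polar ball $D_{k+1}$ of radius $R_{k+1}\geq R_k+1$, and
$$B'\subset D_{k+1}\subset B,\qquad\operatorname{supp}\phi_k\subset\Int B'\setminus D_k,\qquad|\exp_o^{-1}|<R_k+\delta_k\ \text{ on }B'.$$
Here the first inclusion and the last inequality hold because the function $r$ of Theorem \ref{perturb} is less than $\delta_k$ on $B'\cap N$. This completes the induction.

Since $X_k\subset D_{k+1}$, the balls $D_k$ exhaust $X$. As in the proof of Theorem \ref{main2}, $o$ is a pole of the K\"ahler metric
$$\tilde\omega=\omega+\ddb\sum_k\phi_k.$$
A point whose distance from $o$ lies in $(R_k+\delta_k,R_{k+1}]$ belongs to the set $B\setminus B'$ of the $k$-th step, and lies in the support of no $\phi_j$. Near such a point $\tilde\omega=A_k\omega_0$ is flat. Finally, $\tilde\omega=\omega_0$ on $D_1$. This proves (2). \qed

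\medskip

Our perturbations control only the geodesics issuing from $o$. They give no information on the following stronger form of the problem.

\begin{problem}
Let $X$ be a complete simply connected K\"ahler manifold without conjugate points, so that every point is a pole. Is $X$ Stein?
\end{problem}

\noindent Since $T\leq1$, the oscillations can only speed up a wave front. This is why wide pairs are needed in Theorem \ref{main2}. We do not know whether completeness alone would suffice.

\begin{problem}
Let $X$ be a complete K\"ahler manifold diffeomorphic to $\R^{2n}$. Does $X$ have a K\"ahler metric with a pole?
\end{problem}

\end{document}
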